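# Irreducibility and algebraic independence of all solutions of a fourth-order analog to the first Painlevé equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The equation $w_{zzzz}+18ww_{zz}+9w_z^2+24w^3=z$ and its extension F-VI are considered. It is proved that, over any differential field, each solution is either algebraic or satisfies no algebraic differential equation of order below four. It is also proved that distinct solutions and their first three derivatives are algebraically independent, even when the parameters of the equations differ. Thus every solution, and not only the general one, is a new transcendental function.

## 1. Introduction.

The claim that the Painlevé equations define new functions has a precise form. Nishioka [1] and Umemura [2] proved that a solution of $P_1$ which satisfies a first-order algebraic equation over a differential field is algebraic over that field. In model theory this property is called strong minimality [3]. Nishioka [4] then showed that distinct solutions of $P_1$ and their first derivatives are algebraically independent. The relations among solutions of $P_2$ were recently classified by Eagles and Nagloo [5].

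We study the same questions for the equation
$$w_{zzzz}+18ww_{zz}+9w_z^2+24w^3=z \tag{1.1}$$
and for its extension
$$w_{zzzz}+18ww_{zz}+9w_z^2+24w^3+a(w_{zz}+6w^2)=kz+b,\qquad a,b\in\mathbb C,\ k\in\mathbb C^*. \tag{1.2}$$
Up to a change of sign and a shift of $w$, (1.2) is the equation F-VI of Cosgrove [6], who conjectured that it defines a new transcendent. Kudryashov [7] studied the dependence of solutions of such equations on the constants of integration. Hayford [8] developed the isomonodromic theory of the related $(3,4)$ string equation. Kudryashov and Efimova [9] listed the power expansions of solutions of (1.1). They took these as evidence for irreducibility and left its proof as an open problem.

The aim of this work is to prove the following statements. In them $K$ is any differential field containing $\mathbb C(z)$, and the solutions lie in a differential extension of $K$.

**Theorem 1.** *If a solution $w$ of (1.2) is not algebraic over $K$, then $w,w_z,w_{zz},w_{zzz}$ are algebraically independent over $K$. No solution is algebraic over $\mathbb C(z)$.*

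**Theorem 2.** *Let $w_1,\dots,w_n$ be distinct, and let each solve an equation (1.2), with its own parameters $a,b,k$. If none is algebraic over $K$, then the $4n$ elements $w_i,w_i',w_i'',w_i'''$ are algebraically independent over $K$.*

**Corollary.** *Let $\mathbb C(z)=K_0\subset\dots\subset K_n$ be differential fields with constants $\mathbb C$. Suppose that each step has transcendence degree at most three or is strongly normal. Then no solution of (1.2) is algebraic over $K_n$.*

These towers allow solutions of $P_1,\dots,P_6$, of all algebraic equations of order at most three, and of linear equations of any order. They also allow substitution into abelian functions.

Several ideas are borrowed. Section 5 follows the leading-term method of [1, 2], and section 8 follows the plan of [4, 5]. Identity (2.5) is of the type studied by Its and Prokhorov [10]. The treatment of poles draws on Adler and van Moerbeke [11]. Section 7 is suggested by the theory of curves with trivial normal bundle of Ueda and Neeman [12].

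Section 2 collects the general properties of (1.2). Section 3 treats the reduced equation, and section 4 treats families of solutions with poles. Sections 5–7 exclude invariant varieties of dimensions three, two and one, which proves Theorem 1. Theorem 2 and the Corollary are proved in section 8.

## 2. The general properties of equation (1.2).

Put $\zeta=kz+b$, $p=w_z$, $v=w_{zz}+6w^2$ and $q=v_z$. We call $x=(w,p,v,q)$ the *data* of a solution. Equation (1.2) becomes
$$Dw=p,\quad Dp=v-6w^2,\quad Dv=q,\quad Dq=r:=3p^2+12w^3-(6w+a)v+\zeta . \tag{2.1}$$
We regard $D$ as a derivation of $K[x]$ extending that of $K$. Note that $Dr=k-(6w+a)q$. Let
$$H=pq-wr-\tfrac12v^2+\tfrac a2(p^2+4w^3-2wv),$$
$$G=r^2+(4w+\tfrac43a)q^2-4vH-\tfrac23v^3+\tfrac a3v(av-2\zeta).$$
Differentiation gives
$$DH=-kw,\qquad DG=k\,(2r+4vw-\tfrac23av). \tag{2.2}$$
We write $\sigma=-H/k$, so that $D\sigma=w$.

**Weights.** Give $w,p,v,q$ the weights $2,3,4,5$, and give $K$ weight zero. Let $f^0$ be the part of highest weight of $f$. Setting $a=b=k=0$ gives the *reduced equation*. It has a $K$-linear derivation $D_0$ and integrals $H_0,G_0$ of weights $8,12$. Put $r_0=D_0q$.

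The derivation $D$ raises weights by at most one, and the part of $Df$ of weight $\operatorname{wt}f+1$ is $D_0f^0$. The vector field $D_0$ vanishes only at $x=0$.

Put $\epsilon\cdot x=(\epsilon^2w,\epsilon^3p,\epsilon^4v,\epsilon^5q)$ and $\|x\|=\max(|w|^{1/2},|p|^{1/3},|v|^{1/4},|q|^{1/5})$. The substitution
$$W(s)=\epsilon^2w(u+\epsilon s)\quad\text{replaces}\quad(a,b,k)\quad\text{by}\quad(\epsilon^2a,\ \epsilon^6\zeta(u),\ \epsilon^7k). \tag{2.3}$$
It multiplies $H$ by $\epsilon^8$ and $G$ by $\epsilon^{12}$.

**The action.** Let
$$\mathcal L=\tfrac12w_{zz}^2-9wp^2+6w^4+a(2w^3-\tfrac12p^2)-\zeta w,\qquad \theta=w_{zz}\,\delta p-(w_{zzz}+18wp+ap)\,\delta w,$$
where $\delta$ is the differential with respect to a parameter. On a family of solutions
$$\partial_z\theta=\delta\mathcal L. \tag{2.4}$$
We have $\mathcal L+H=pw_{zzz}+12w^4+4aw^3-2\zeta w$, and (2.1), (2.2) give
$$7(\mathcal L+H)=D\big(3pw_{zz}-2ww_{zzz}-36w^2p-2awp+6\zeta H/k\big)+a(4w^3-p^2),$$
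$$10(4w^3-p^2)=D\big(G/k-\tfrac83q-8wp+\zeta^2/(3k)\big).$$
Hence there is a polynomial $\Psi\in\mathbb C[z,x]$ with
$$\mathcal L=k\sigma+D\Psi. \tag{2.5}$$

**Poles.** In the rest of this section $k=0$ is allowed, and $t=z-z_0$.

**Lemma 1.** *A formal Puiseux solution in $t$, over any field of characteristic zero, is a Taylor series or a Laurent series $-mt^{-2}+O(1)$ with $m\in\{1,5\}$.*

*Proof.* If the leading exponent is below $-2$, nothing cancels $24w^3$. If it lies strictly between $-2$ and $0$, nothing cancels $w_{zzzz}$. If it equals $-2$, then $m^2-6m+5=0$. As in [9], the coefficient of $t^j$ then first enters the equation with the factor
$$(j+3)(j-1)(j-2)(j-6)\quad(m=1),\qquad (j+7)(j+3)(j-6)(j-10)\quad(m=5).$$
The roots are integers other than $-1$. So there is no fractional power and no term $t^{-1}$. Finally, if the leading exponent is nonnegative, the first fractional power $t^j$ would leave an uncancelled term $t^{j-4}$. ∎

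For $m=1$ we get the *principal series*
$$w=-t^{-2}+c_1t+c_2t^2+\dots+c_6t^6+\dots \tag{2.6}$$
with arbitrary $c_1,c_2,c_6$. The compatibility conditions at $j=1,2$ hold because the coefficients of $t^{-1}$ and $t^0$ vanish. For $j=6$, regard $H$ as a polynomial in $z,w,\dots,w_{zzz}$ and take residues in the identity $H_z=w_z\mathcal E-kw$. Here $\mathcal E$ is the difference of the two sides of (1.2).

Such Laurent solutions of weight-homogeneous systems converge, locally uniformly in the parameters [11]. Our system becomes weight-homogeneous when $a,\zeta,k$ are adjoined as variables.

The derivatives of (2.6) in $z_0,c_1,c_2,c_6$ are independent solutions of the linearized equation, since their leading exponents are $-3,1,2,6$. So these four parameters are local coordinates on the space of data. In particular, *principal poles persist* under small changes of the data and of $a,b,k$.

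## 3. Solutions of the reduced equation.

For the reduced equation put $\lambda=-12c_1$ and $y=-10c_2$. On the principal series
$$w=-t^{-2}-\tfrac{\lambda}{12}t-\tfrac y{10}t^2-\tfrac{\lambda^2}{192}t^4+\dots,\qquad v=\tfrac\lambda t+y+\tfrac{\lambda^2}{24}t^2+\tfrac{\lambda y}{20}t^3+v_4t^4+\tfrac{\lambda^3}{2880}t^5+\dots,$$
where $v_4=18c_6+6c_2^2$. Substitution gives $H_0=20v_4-y^2/2$ and
$$G_0=-\tfrac1{36}\lambda^4-4yH_0-\tfrac23y^3. \tag{3.1}$$
Thus $\lambda,y,H_0$ can serve as the free parameters. By (3.1), the elements $1,y,\lambda$ are linearly independent over $K(H_0,G_0)$.

The reduced equation also has the rational solutions $w=(\log\tau)_{tt}$ with $\tau=t^5+c$. For them
$$w=\frac{5t^3(4c-t^5)}{\tau^2},\quad v=\frac{120t}{\tau},\quad q=\frac{120(c-4t^5)}{\tau^2},\quad q_t=\frac{1200t^4(2t^5-3c)}{\tau^3}. \tag{3.2}$$
Indeed $q_{tt}=-6wq$, so $q_t-r_0$ is constant, and it vanishes at infinity. The integrals vanish there too. So the data (3.2) lie in the cone
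$$\mathcal N=\{H_0=G_0=0\}\subset\mathbb C^4 .$$

**Lemma 2.** *The ideal $(H_0,G_0)$ is prime, and the data (3.2) are dense in $\mathcal N$. Every solution with data in $\mathcal N$ is rational and vanishes at infinity.*

*Proof.* On $\mathcal N\cap\{v=0\}$ we have $pq=wr_0$, $r_0^2+4wq^2=0$ and $r_0=3(p^2+4w^3)$. These equations define two curves,
$$L_1=\{w=p=v=0\},\qquad L_2=\{v=q=p^2+4w^3=0\}.$$
Hence every component of $\mathcal N$ is a surface containing $L_1$ or $L_2$.

At a nonzero point of $L_1$ we have $dH_0=q\,dp$ and $dG_0=4q^2dw$, so $\mathcal N$ is smooth there. Such points occur in (3.2) at $t=0$.

The nonzero points of $L_2$ are the data of $-t^{-2}$. In the coordinates $t,\lambda,y,H_0$ near such a point, $\mathcal N$ is given by $H_0=\lambda^4+24y^3=0$. This germ is reduced and irreducible. The data (3.2) approach it near a pole when $c\to\infty$.

So $\mathcal N$ is the closure of (3.2) and is generically reduced. Since it is a complete intersection, the ideal is prime.

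Now take translates of (3.2) whose data at $t=0$ converge. Their poles form regular pentagons. If the poles stay away from $0$, a subsequence of the pentagons converges either to a regular pentagon (possibly a point) or to a configuration with at most one finite vertex. The limit solution is then rational and vanishes at infinity.

The poles cannot approach $0$. Otherwise rescale so that the nearest pole has modulus one. The limit solution would have zero data and also a pole, contrary to uniqueness. ∎

**Lemma 3.** *If $f\in K[x]$ has at most a simple pole on all principal series of the reduced equation, then $f=A+Bv$ with $A,B\in K[H_0,G_0]$.*

*Proof.* By linearity we may assume $f\in\mathbb C[x]$. Choose monomials $\phi_i$ that form a basis modulo $(H_0,G_0)$, and write $f=\sum f_i(H_0,G_0)\phi_i$. Let $m$ be the largest weight of a $\phi_i$ with $f_i\neq0$. Choose $h,g\in\mathbb C$ such that
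$$\phi=\sum_{\operatorname{wt}\phi_i=m}f_i(h,g)\phi_i\ne0 .$$

By scaling, $\sum\epsilon^{m-\operatorname{wt}\phi_i}f_i(h,g)\phi_i$ has at most a simple pole on the series with $(H_0,G_0)=(\epsilon^8h,\epsilon^{12}g)$. By (3.1), each series with $H_0=G_0=0$ is a limit of these as $\epsilon\to0$. Hence $\phi$ has at most simple poles on (3.2) for $c\ne0$.

So $(t^5+c)\phi$ is a polynomial in $t,c$, and it is nonzero by Lemma 2. It is homogeneous of degree $5-m$ when $\deg t=1$ and $\deg c=5$. Therefore $m\le5$.

Thus $f$ is a combination of $1,v,w,q,p,w^2,wp$ over $\mathbb C[H_0,G_0]$. The terms $t^{-5},t^{-4},t^{-3}$ remove $wp,w^2,p$ in turn. The term $t^{-2}$ removes $w$ and $q$, because $1$ and $\lambda$ are independent. ∎

## 4. Families of solutions with poles.

**Lemma 4.** *Let $W_0$ solve the reduced equation, be meromorphic near the disc $|s|\le R$, and be regular at $0$. For data at $0$ close to those of $W_0$ and for small $a,b,k$, the solution equals $(\log T)_{ss}$. Here $T(0)=1$, $T_s(0)=0$, and $T$ is holomorphic in $s$ on the disc and in the data and parameters.*

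*Proof.* It suffices to continue $T=\exp\iint W$ across each pole of $W_0$. For a principal pole this follows from its persistence.

For a pole with $m=5$, rescaling reduces the question to solutions close to $-5s^{-2}$ on the unit circle. Their data at $s=1$ and their parameters range over a small ball $\mathcal U$. Consider the conditions that $T$ and its first five derivatives return to their values after one turn, and that $\oint s^jT\,ds=0$ for all $j\ge0$. Each condition says that a holomorphic function on $\mathcal U$ vanishes.

For small $c\neq0$, the solution (3.2) belongs to $\mathcal U$ and has only principal poles. These persist, so the conditions hold on an open subset of $\mathcal U$. Hence they hold on all of $\mathcal U$, and the Cauchy integral gives the required extension. ∎

**Lemma 5.** *Fix $z_0$, and let $x:C\to\mathbb C^4$ be a nonconstant meromorphic map of a compact Riemann surface. The following cannot hold at every pole of $x$:*

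*in some local parameter $c$, possibly ramified, there is a function $\tau(z,c)$, holomorphic near $(z_0,0)$, such that $\tau(\cdot,0)\not\equiv0$ and, for $c\ne0$, $(\log\tau)_{zz}$ is the solution of (1.2) with data $x(c)$ at $z_0$.*

*Proof.* Suppose it holds at a pole, and choose $z_1$ with $\tau(z_1,0)\neq0$. The function $h=\sigma-\tau_z/\tau$ does not depend on $z$. Evaluation at $z_1$ shows that it is holomorphic in $c$. Replacing $\tau$ by $e^{hz}\tau$, we may assume $\sigma=\tau_z/\tau$.

By (2.4) and (2.5), the form $\theta-\delta\Psi-k\,\delta\log\tau$ does not depend on $z$. At $z=z_1$ it is holomorphic at $c=0$. Therefore
$$\operatorname*{res}_{c=0}\ \theta|_{z=z_0}=k\operatorname{ord}_{c=0}\tau(z_0,c).$$
The order is positive, because $x$ has a pole.

If this held at every pole, the meromorphic form $k^{-1}\theta|_{z=z_0}$ on $C$ would have a positive sum of residues. That is impossible. ∎

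## 5. Invariant hypersurfaces.

**Lemma 6.** *Let $f\in K[x]$ and $\mu\in K$. If $Df-\mu f$ has weight at most two, then $f=\alpha\sigma+\beta$ with $\alpha,\beta\in K$ and $\alpha'=\mu\alpha$.*

*Proof.* First consider the equation
$$D_0g=A_0+A_1w+A_2(r_0+2vw),\qquad g\in K[x],\quad A_i\in K[H_0,G_0]. \tag{5.1}$$
On the principal series the right side has at most a double pole. So $g$ has at most a simple pole, and $g=A+Bv$ by Lemma 3. The coefficients of $t^{-2}$ give $B\lambda=A_1+2yA_2$. Hence (5.1) forces all $A_i$ to vanish and $g$ to lie in $K[H_0,G_0]$.

By subtracting top parts successively, write $f=P(H,G)+f_1$, where $P$ is a polynomial over $K$ and either $f_1=0$ or $f_1^0\notin K[H_0,G_0]$. By (2.2),
$$(D-\mu)P(H,G)=(P'-\mu P)(H,G)+k\big[-wP_H+(2r+4vw-\tfrac23av)P_G\big],$$
where $P'$ is obtained by differentiating the coefficients.

The case $g=0$ of (5.1) shows that there is no cancellation among the top parts here. So the top part of this expression has the form of the right side of (5.1). Its weight is at least $\operatorname{wt}P-6$ if $P$ is nonconstant.

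If $f_1\ne0$, then $(D-\mu)f_1$ has the nonzero top part $D_0f_1^0$, of weight at least three. It would have to cancel the top part just described, which (5.1) forbids. So $f_1=0$ and $\operatorname{wt}P\le8$. Then $f=\alpha\sigma+\beta$, and the terms of weight eight give $\alpha'=\mu\alpha$. ∎

Suppose that a nonzero $f$ divides $Df$. The quotient $\mu$ has weight at most one, so $\mu\in K$. Lemma 6 gives $0=Df-\mu f=\alpha w+\beta'-\mu\beta$, so $\alpha=0$. Thus

$$\textit{no polynomial in }K[x]\setminus K\textit{ divides its derivative.} \tag{5.2}$$

In particular, no solution generates a differential field of transcendence degree three over $K$.

## 6. Invariant varieties asymptotic to the cone $\mathcal N$.

Suppose that a solution generates a differential field of transcendence degree $d\in\{1,2\}$ over $K$. We may take $K$ algebraically closed. The relations among the data form a prime ideal $I$ with $DI\subset I$. Let $V$ be its variety.

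The top parts of the elements of $I$ define the cone $V_0=\lim_{\epsilon\to0}\epsilon\cdot V$. It has dimension $d$ and is invariant under $D_0$.

We use Seidenberg's theorem [13]: a finitely generated differential field of characteristic zero is isomorphic to a field of meromorphic functions on a plane domain. Replace $K$ by a finitely generated differential subfield which contains $a,k,\zeta$ and over which $I$ is defined. In section 7 it should also contain the coefficients of the branch chosen there. Realize this field by meromorphic functions. The equation keeps the form (1.2).

The field $K$ is now countable, so we can choose $z_0$ at which all its elements are holomorphic. Evaluation at $z_0$ embeds $K$ in $\mathbb C$. Generators of $I$ define varieties $V_z\subset\mathbb C^4$ for $z$ near $z_0$, and $V_{z_0}=V\otimes_K\mathbb C$ is irreducible of dimension $d$. Since $DI\subset I$, a solution that starts in the family $V_z$ stays in it.

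**Proposition 1.** *The case $V_0\subset\mathcal N$ is impossible.*

*Proof.* Some powers of $H_0$ and $G_0$ are top parts of elements of $I$. So for $x\in V_z$ and $\rho=\|x\|\to\infty$, the point $\rho^{-1}\cdot x$ approaches $\mathcal N$, uniformly for $z$ near $z_0$.

By Lemma 2, a solution with data of norm one in $\mathcal N$ has norm less than $1/2$ on some large circle. Apply (2.3) with $\epsilon=1/\rho$, Lemma 4 and compactness. We get constants $\rho_0,R_0,C_0$ with the following property.

If $x\in V_z$ and $\rho=\|x\|\ge\rho_0$, then the solution with these data equals $(\log T)_{tt}$ on a disc $|t|\le R/\rho$ about $z$, where $R\le R_0$. The function $T$ is holomorphic, with $T(0)=1$ and $T_t(0)=0$. On the boundary circle
$$\|x(z+t)\|\le\rho/2,\qquad |T|\le C_0,\qquad |T_t/T|\le C_0\rho. \tag{6.1}$$

Move to a point of this circle and repeat until the norm is below $\rho_0$. There are at most $1+\log_2\rho$ steps. Their total length is at most $2R_0/\rho_0$, which we may assume small.

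Since $\sigma(z+t)=\sigma(z)+T_t/T$, summing along the steps gives $|\sigma|\le C_1\rho$. Hence $\tau=Te^{\sigma(z)t}$ is bounded on each circle by a constant $C_2\geq1$.

The function $\tau$ satisfies $\tau_t=\sigma\tau$. So $\tau^{(j)}=f_j\tau$, where
$$f_0=1,\qquad f_{j+1}=Df_j+\sigma f_j\in K[x].$$
The maximum principle for $\tau^{(j)}$ bounds $|f_j|$ at the centre by $C_2$ times its maximum on the circle. Iteration gives
$$f_j=O\big(\|x\|^{\log_2C_2}\big)\quad\text{on }V_{z_0},$$
with an exponent that does not depend on $j$.

Regular functions of such growth have poles of bounded order on a normal compactification, so they form a finite-dimensional space. Thus the $f_j$ are linearly dependent on $V_{z_0}$, and therefore over $K$ modulo $I$. Write $f_m\equiv\sum_{j<m}\ell_jf_j$ with $\ell_j\in K$.

For every $x\in V_{z_0}$ the function $\tau$ then solves the same linear equation $\tau^{(m)}=\sum\ell_j\tau^{(j)}$. Hence
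$$\tau(z)=\sum_{j<m}f_j(z_0,x)\,\tau_j(z),$$
where the $\tau_j$ form a fixed fundamental system near $z_0$.

Take an irreducible algebraic curve in $V_{z_0}$, and let $C$ be its smooth completion. At each point of $C$, multiply the coefficients $f_j$ by a power of the local parameter so that they are holomorphic and do not all vanish. This gives exactly the situation excluded by Lemma 5. ∎

## 7. Invariant surfaces with an elliptic curve at infinity.

**Proposition 2.** *The case $V_0\not\subset\mathcal N$ is impossible.*

We construct a compact curve $\Gamma$ at infinity of $V_{z_0}$. Lemma 5 will show that all holomorphic functions near $\Gamma$ are constant. We then produce a nonconstant one.

*Proof.* Let $J$ be one of $H,G$ whose top part $J_0$ does not vanish on $V_0$. Let $n\in\{8,12\}$ be its weight. Choose a branch of a curve in $V$ that goes to infinity in a direction where $J_0\neq0$. It can be parametrized as
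$$x=\epsilon^{-1}\cdot\xi(\eta),\qquad J(x)=\epsilon^{-n},\qquad\epsilon=\eta^e,$$
where $e\geq1$ and $\xi$ is an algebraic power series over $K$. By the implicit function theorem, $\xi=\xi(\eta,u)$ is holomorphic near $(0,z_0)$. Here $u$ denotes the value of $z$ at which the coefficients are taken.

Let $W(s;\eta,u)$ be the solution with the parameters (2.3) and the data $\xi(\eta,u)$ at $s=0$. Put $W_0=W(\cdot\,;0,z_0)$, and let $\xi_0(s)$ be its data.

**Step 1. The function $W_0$ is elliptic.** The orbit $\xi_0(s)$ is nonconstant. It lies in the specialization at $z_0$ of $V_0\cap\{J_0=1\}$, which has dimension $d-1$. So $d=2$, and the orbit is dense in an algebraic curve. The field $D_0$ is regular and nonzero at the finite points of this curve.

At a place at infinity with local parameter $c$, we have $\|x\|\asymp|c|^{-\gamma}$ with $\gamma>0$. Since $D_0$ vanishes only at the origin, homogeneity gives $|D_0c|\ge\mathrm{const}\,|c|^{1-\gamma}$. Thus $D_0c$ has order at most zero, and the time $t=\int_0dc/D_0c$ is holomorphic in $c$. The solution is a Puiseux series in $t$, hence a Laurent series by Lemma 1. So $t$ is itself a local parameter.

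Therefore $D_0$ is holomorphic and nowhere zero on the smooth completion of the curve, which must be a torus. Let $\Lambda$ be the period lattice of $W_0$.

By Lemma 4, $W=(\log T)_{ss}$ with $T(s;\eta,u)$ holomorphic. Put $T_0=T(\cdot\,;0,z_0)$. Let $N$ be a sufficiently thin contractible neighbourhood of $\mathbb C\times\{0\}$ in the $(s,\eta)$-plane.

To $P=(s,\eta)\in N$ with $\eta\neq0$ we attach the solution
$$w(z)=\epsilon^{-2}W\big((z-u)/\epsilon;\ \eta,u\big),\qquad u=z_0-\epsilon s. \tag{7.1}$$
Its data $x(P)$ at $z_0$ are meromorphic on $N$ and lie in $V_{z_0}$. By (2.2) and (2.3), the rescaled $J$ changes at the rate $O(\epsilon^7)$. So, away from the poles of $W_0$,
$$J(x(P))=\epsilon^{-n}\big(1+O(\epsilon^7)\big). \tag{7.2}$$

**Step 2. A projective model.** For a solution $w=(\log\tau)_{zz}$, write
$$\tau(z_0+t)\,\tau(z_0-t)/\tau(z_0)^2=\sum_{j\ge0}Y_jt^j .$$
The $Y_j$ are polynomials in the data at $z_0$, and $Y_0=1$. On $N$, the function $\hat Y_j=\epsilon^jT^2Y_j$ is the coefficient of $t^j$ in $T(s+t)T(s-t)$. So it is holomorphic.

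The function $T_0(s+t)T_0(s-t)$ vanishes at $t=0$ to order at most $10$. It has infinitely many zeros, so it is not a polynomial in $t$. By periodicity and compactness there is an integer $l$ with the following property: at each point of $\eta=0$, we have $\hat Y_i\hat Y_j\ne0$ for some $i\le10$ and some $12\le j\le l$.

Put $\nu=l!$, and embed $V_{z_0}$ in projective space by coordinates of two kinds:
$$\text{(i)}\ \ Y_i^{\nu(j-11)/(j-i)}\,Y_j^{\nu(11-i)/(j-i)}\quad(i\le10,\ 12\le j\le l);\qquad \text{(ii)}\ \ Y_i^\nu\ \ (i\le10),\quad w,\ p,\ v,\ q.$$
Let $S$ be the normalization of the closure. Let $Z\subset S$ be the common zero set of the coordinates (ii).

After multiplication by $\epsilon^{11\nu}T^{2\nu}$, all the coordinates are holomorphic on $N$. Those of kind (i) have no common zero on $\eta=0$. Those of kind (ii) have $\eta=0$ as their common zero set.

The resulting map is $\Lambda$-periodic on $\eta=0$. It is not constant there. Otherwise some coordinate divided by $T_0^{2\nu}$ would be an elliptic function with poles and without zeros.

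Hence the map is finite at each point of $\eta=0$. It therefore lifts to a holomorphic map
$$\pi:N\to S,\qquad \pi^{-1}(Z)=\{\eta=0\}.$$
The translates of $\pi_0(s)=\pi(s,0)$ by $\Lambda$ are lifts of one map, so there are finitely many of them. Thus $\pi_0$ is doubly periodic, and $\Gamma=\pi_0(\mathbb C)$ is a compact curve. Since $S$ is normal, each germ of $\pi$ along $\eta=0$ maps onto a neighbourhood of its image point. In particular $Z=\Gamma$ near $\Gamma$.

**Step 3. Points with the same image.** Call a point of $\Gamma$ *ordinary* if $S$ and $\Gamma$ are smooth there, and it is not the image of a critical point of $\pi_0$ or of a zero or pole of $W_0W_0'$. All but finitely many points are ordinary.

Let $(s,0)$ and $(s',0)$ lie over the same ordinary point. Let $P,P'$ be points near them with $\pi(P)=\pi(P')\notin\Gamma$. Then $x(P)=x(P')$, and (7.2) gives
$$\epsilon(P')=\varpi\,\epsilon(P)\big(1+O(\epsilon^7)\big),\qquad\varpi^n=1. \tag{7.3}$$
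In the limit $\xi_0(s')=\varpi\cdot\xi_0(s)$, which determines $\varpi$. Uniqueness for the reduced equation gives $W_0(s'+t)=\varpi^2W_0(s+\varpi t)$. Hence $\varpi\Lambda=\Lambda$, and so
$$\varpi^{j_0}=1,\qquad j_0\in\{2,4,6\}, \tag{7.4}$$
where $j_0$ is the order of the rotation group of $\Lambda$. The same relation shows that the local correspondence $s\mapsto s'$ satisfies $ds'=\varpi^{-1}ds$.

Let $\Phi$ be meromorphic on $N$, with poles only on $\eta=0$. For $\gamma\in\Gamma$, choose a point over $\gamma$. Let $\Phi_\gamma$ be the mean of $\Phi$ over the fibres of the finite germ of $\pi$ at that point. It is meromorphic near $\gamma$ and holomorphic off $\Gamma$. We shall use two facts.

- (a) If $\Phi(P)-\Phi(P')$ is locally bounded for all pairs as above, then $\Phi_\gamma-\Phi_{\gamma'}$ and $\Phi_\gamma\circ\pi-\Phi$ are holomorphic.
- (b) If $\Phi$ is holomorphic and $\Phi(P)=\Phi(P')$ for all such pairs, then the $\Phi_\gamma$ glue to a holomorphic function near $\Gamma$ whose pull-back is $\Phi$.

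Both are clear near ordinary points. They extend over the remaining finite set by normality.

**Step 4. Holomorphic functions near $\Gamma$ are constant.** Suppose that $\varphi$ is a nonconstant one. We may assume that it vanishes on $\Gamma$. Write
$$\varphi\circ\pi=\eta^m\big(\varphi_m(s)+O(\eta)\big),\qquad\varphi_m\not\equiv0 .$$
By (7.2), $\varphi_m(s)^{ne}$ is the limit of $\varphi^{ne}J^m$ at the point $\pi_0(s)$, if that point is ordinary. So the entire function $\varphi_m^{ne}$ is doubly periodic, and hence is a nonzero constant. Therefore $\varphi$ vanishes only on $\Gamma$, and its small nonzero level sets are compact curves.

Take a component $C$ of a generic such level set. The data $x$ are meromorphic and nonconstant on its normalization. Each branch of $C$ lifts, after ramification, to an arc in $N\setminus\{\eta=0\}$. Along this arc, $\tau=T((z-u)/\epsilon;\eta,u)$ is a holomorphic function with $(\log\tau)_{zz}$ equal to (7.1). This contradicts Lemma 5.

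**Step 5. Holomorphic one-forms.** Let $\hat S\to S$ be a projective resolution, and let $\alpha$ be a holomorphic one-form on $\hat S$. It is closed. Its pull-back to $N$ is holomorphic outside isolated points, hence everywhere. The restriction to $\eta=0$ is doubly periodic, so it equals $c(\alpha)\,ds$ with a constant $c(\alpha)$.

Suppose $c(\alpha)=0$. Then the pull-back has a primitive $\Phi$ on $N$ that vanishes on $\eta=0$. Near an ordinary point, $\Phi$ comes from the local primitive of $\alpha$ that vanishes on $\Gamma$. So (b) applies, and Step 4 gives $\Phi=0$. Hence $\alpha=0$.

By Hodge symmetry,
$$h^1:=\dim H^1(\hat S,\mathcal O)=\dim H^0(\hat S,\Omega^1)\le1 .$$
If $h^1=1$, then $ds$ is the pull-back of a form on $\Gamma$. In this case $ds'=ds$ in Step 3, so $\varpi=1$ always.

**Step 6. The contradiction.** A function $\Phi$ satisfying (a) defines an additive Cousin problem on $\hat S$. Its data are the $\Phi_\gamma$ near $\Gamma$ and zero elsewhere. The obstruction lies in $H^1(\hat S,\mathcal O)$ and depends linearly on $\Phi$.

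If $h^1=0$, take $\Phi=\epsilon^{-j_0}$. By (7.3) and (7.4), $\Phi(P)-\Phi(P')=O(\epsilon^{7-j_0})$. This is bounded, because $j_0\le6$.

If $h^1=1$, then $\varpi=1$, so both $\epsilon^{-1}$ and $\epsilon^{-2}$ satisfy (a). Take for $\Phi$ a nonzero combination of them whose obstruction vanishes.

In both cases there is a meromorphic function $f$ on $S$ such that $f\circ\pi-\Phi$ is holomorphic. Then $1/f$ is a nonconstant holomorphic function near $\Gamma$. This contradicts Step 4. ∎

**Proof of Theorem 1.** Statement (5.2) and Propositions 1 and 2 exclude the transcendence degrees $3$, $2$ and $1$.

By Lemma 1, a solution algebraic over $\mathbb C(z)$ has no finite branch points, so it is rational. If it has degree at least one at infinity, nothing cancels $24w^3$. Otherwise the left side of (1.2) is bounded at infinity, while the right side is not. ∎

## 8. Algebraic relations between solutions.

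**Proof of Theorem 2.** Take a counterexample with $n$ minimal. By Theorem 1, $w_n$ is algebraic over $K\langle w_1,\dots,w_{n-1}\rangle$. Adjoin $w_1,\dots,w_{n-2}$ to $K$ and pass to the algebraic closure.

It remains to prove the following. If two solutions $w_1,w_2$ are transcendental over the algebraically closed field $K$, and each is algebraic over the differential field generated by the other, then $w_1=w_2$. Let $x_i$ be their data, and let $\sigma_i$ be the corresponding functions $\sigma$.

**Step 1. The relation is birational.** Let $f\in K[x_1]$ be irreducible, and let $\kappa$ be the residue field of its local ring. By (5.2), $Df$ is a unit in this ring. So the Taylor map $g\mapsto\sum\overline{D^jg}\,t^j/j!$ identifies the completion with $\kappa[[t]]$, and $D$ with $d/dt$.

At any place over $f$, the element $w_2$ is a Puiseux solution, hence a Laurent series by Lemma 1. So $K(x_1,x_2)$ is unramified over every hypersurface of $\mathbb A^4_K$. By purity of the branch locus and simple connectedness of affine space, $w_2\in K(x_1)$. By symmetry $K(x_1)=K(x_2)$.

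**Step 2. A normal form.** At each $f$, Lemma 1 gives $\sigma_2=m_f/t+O(1)$ with $m_f\in\{0,1,5\}$. Put $F=\prod f^{m_f}$. Then
$$\sigma_2=DF/F+Q,\qquad Q\in K[x_1].$$
Extend the weight from $K[x_1]$ to $K(x_1)$. Logarithmic derivatives have weight at most one. Also $\operatorname{wt}w_2\le2$, since otherwise nothing cancels $24w_2^3$. Hence $\operatorname{wt}DQ\le2$.

Lemma 6 and symmetry now give
$$\sigma_2=\alpha\sigma_1+DF/F+\beta,\qquad \sigma_1=\tilde\alpha\sigma_2+D\tilde F/\tilde F+\tilde\beta, \tag{8.1}$$
where $\tilde F\in K[x_2]$, the elements $\beta,\tilde\beta$ lie in $K$, and $\alpha,\tilde\alpha$ are constants. Substitute one relation into the other. Since $\sigma_1$ has weight eight, $\alpha\tilde\alpha=1$.

**Step 3. The value of $\alpha$.** Substitute for $w_1$ the series (2.6) with indeterminate $c_1,c_2,c_6$, and replace the elements of $K$ by their Taylor series.

Give $c_j$ the weight $j+2$. Taking the terms of highest weight shows that a polynomial has a pole of order at least that of its top part on the reduced series. By Lemma 3 this order is nonnegative for every nonzero polynomial. In particular the substitution extends to $K(x_1)$.

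Let $n_F\geq0$ be the pole order of $F$. The residue of $\sigma_2$ is $0$, $1$ or $5$, and by (8.1) it equals $\alpha-n_F$. So $\alpha$ is an integer with $\alpha\ge n_F\ge0$. By symmetry $\tilde\alpha$ is also a nonnegative integer. Hence $\alpha=\tilde\alpha=1$ and $n_F\le1$.

Lemma 3 gives $F^0=A+Bv$ with $A,B\in K[H_0,G_0]$.

**Step 4. The coefficient $B$ vanishes.** Suppose $B\neq0$, and put $y_*=-A/B$. The part of $w_2$ of weight two is
$$w^*=w+D_0\big(q/(v-y_*)\big),$$
and it solves the reduced equation.

The cubic $G_0+4H_0y+\frac23y^3$ is irreducible in $K[H_0,G_0,y]$, so it has no root in $K(H_0,G_0)$. We can therefore fix values $h,g\in K$ of $H_0,G_0$ for which $B\ne0$ and
$$R:=g+4hy_*+\tfrac23y_*^3\ne0 .$$
Take the data
$$v=y_*,\qquad q=1,\qquad w=\tfrac14(R-\varrho^2),\qquad p=h+\tfrac12y_*^2+w\varrho,$$
where $\varrho$ is a root of $\varrho=3p^2+12w^3-6wy_*$. This equation has degree four in $\varrho$, because $R\neq0$, so a root exists. At these data $r_0=\varrho$, $H_0=h$ and $G_0=g$.

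On the corresponding power series solution of the reduced equation,
$$w^*=-t^{-2}+\big(w+\tfrac13v_{ttt}-\tfrac14v_{tt}^2\big)\big|_{t=0}+O(t)=-t^{-2}-\tfrac14R+O(t).$$
But the principal series (2.6) has no constant term. So $B=0$.

**Step 5. End of the proof.** Now $D_0F^0=0$. By (8.1), $w_2-w_1$ has weight less than two. So $x_2$ and $x_1$ have the same top parts, and $\tilde F(x_2)$ has nonnegative weight.

Adding the relations (8.1) shows that the logarithmic derivative of $F\tilde F$ lies in $K$. By (5.2), every irreducible factor of the numerator or denominator of $F\tilde F$ would produce a pole of this logarithmic derivative. Hence $F\tilde F\in K$.

It follows that $F$ has weight zero. So $w_2=w_1+\gamma$ with $\gamma\in K$. Subtract the two equations (1.2). The coefficients of $w_1''$ and $w_1^2$ give
$$18\gamma+a_2-a_1=0,\qquad 72\gamma+6(a_2-a_1)=0 .$$
Thus $\gamma=0$. ∎

**Proof of the Corollary.** Let $i$ be the least index such that a solution $w$ is algebraic over $K_i$. By Theorem 1, $i\geq1$, and $K_i/K_{i-1}$ has transcendence degree at least four. So this step is strongly normal.

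Such an extension has finite transcendence degree, and its Galois group has fixed field $K_{i-1}$ [14]. Some coefficient of the minimal polynomial of $w$ over $K_i$ is transcendental over $K_{i-1}$, so it has an infinite orbit.

Extending the automorphisms to $\overline{K_i}$ gives infinitely many distinct solutions in that field. All of them are transcendental over $K_{i-1}$. By Theorem 2 they are algebraically independent, which is impossible. ∎

## 9. Conclusion.

Equation (1.2) is strongly minimal for all values of its parameters with $k\ne0$. It has no special solutions of lower order over any differential field, apart from solutions algebraic over that field. This settles the irreducibility problem posed in [9], and the conjecture of [6], for every individual solution.

Theorem 2 determines all algebraic relations between solutions: there are none. In particular, no nontrivial Bäcklund transformation that preserves $z$ connects two equations (1.2).

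The theorems also apply to formal solutions. Any finitely many distinct expansions of [9] near $z=0$ are algebraically independent over $\mathbb C(z)$, together with their first three derivatives. The same holds for the three power expansions near $z=\infty$ and their first three derivatives.

Finally, the translates of a meromorphic solution solve (1.2) with different values of $b$. By Theorem 2, a solution therefore satisfies no algebraic differential-difference equation over $\mathbb C(z)$ other than the consequences of (1.2) and its translates.
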